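\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Skew}{\R^{n\times n}_{\rm skew}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Geometric rigidity on sets without interior points]{Geometric rigidity on sets without interior points and applications to Sierpi\'nski and Menger sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

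\begin{document}

\begin{abstract}
We prove the geometric rigidity estimate and Korn's inequality on a class of compact sets which may have empty interior. For non-self-similar Sierpi\'nski and Menger sponges we obtain an exact criterion. For every $1<p<\infty$, the optimal constants of the prefractals lie between two positive powers of the inverse volume. They are therefore bounded precisely when the sponge has positive volume, and in this case both inequalities hold on the sponge itself. The proof rests on an extension theorem of {\sc Jones} type, in which the connecting chains of cubes may leave the set on a small fraction of their measure. We also show that a Poincar\'e inequality is not enough for such results: for each $p>1$, {\sc Liouville}'s theorem fails on some Ahlfors $2$-regular planar set supporting a $p$-Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

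By a classical theorem of {\sc Liouville}, a deformation of a connected open set whose gradient takes values in $SO(n)$ is a rigid motion. {\sc Friesecke, James, and M\"uller}~\cite{FJM} made this quantitative. If $\Omega\subset\R^n$ is a bounded Lipschitz domain and $1<p<\infty$, then
\begin{equation}\label{eq:FJM}
\min_{R\in SO(n)}\|\nabla u-R\|_{L^p(\Omega)}\le C\|d(\nabla u,SO(n))\|_{L^p(\Omega)}\quad\text{for all }u\in W^{1,p}(\Omega;\R^n),
\end{equation}
see~\cite{CS} for $p\neq2$. Replacing rotations by skew-symmetric matrices turns \eqref{eq:FJM} into Korn's inequality. These estimates provide the compactness needed to derive plate theories~\cite{FJM} and linearized elasticity~\cite{DNP}. Versions of \eqref{eq:FJM} are available for mixed growth~\cite{CDM}, variable exponents~\cite{ACFS}, and other sets of matrices~\cite{Borken}.

The assumptions on the reference configuration have also been weakened. Korn's inequality holds on Jones domains~\cite{DM} and on John domains~\cite{ADM}. The same is true for \eqref{eq:FJM}, see~\cite{NR} and the discussion in~\cite[Section~1]{HM}. Under a separation assumption, the John condition is necessary for Korn's inequality~\cite{JK}. For periodic and random perforations we refer to~\cite{OSY,Heida}, and for voids with controlled surface and curvature energy to~\cite{FKZ}. In all these settings the body is open, and the local rotations are compared along chains of balls or cubes contained in it.

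In this paper we ask whether \eqref{eq:FJM} can hold for a body which has pores at all scales and contains no ball. The model examples are the non-self-similar Sierpi\'nski and Menger sponges. One fixes $2\le h\le n$ and a sequence $(a_j)_j$ of reciprocals of odd integers, with $a_j\le\frac13$. Starting from $S_0=[0,1]^n$, at step $j$ one divides each remaining cube into $a_j^{-n}$ equal cubes and removes those which are central in at least $h$ coordinate directions. This gives prefractals $S_k$ decreasing to a nowhere dense set $S_\infty$, which has positive volume if and only if $\sum_ja_j^h<\infty$. The choice $h=n$ produces Sierpi\'nski carpets and sponges, whose pores are isolated. The choice $n=3$, $h=2$ produces Menger sponges, whose pores are intersecting tunnels.

The scalar counterpart of our question has been answered for $h=n$. {\sc Mackay, Tyson, and Wildrick}~\cite{MTW} proved that a planar carpet of this family supports a $p$-Poincar\'e inequality, $p>1$, exactly when its area is positive. {\sc Eriksson-Bique and Gong}~\cite{EBG} extended this to every dimension, and treated general families of sparse, separated holes. Both proofs work with curves in the set, along which the gradient controls the oscillation of a function. No such control is provided by the strain, since a curve can be bent without being stretched. To our knowledge the vectorial question has not been treated, and even Liouville's theorem was not known on these sets.

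We settle it for the whole family. If $\kappa_p(S_k)$ is the optimal constant on $S_k$, either in \eqref{eq:FJM} or in Korn's inequality, we prove that
\begin{equation}\label{eq:intro}
C^{-1}|S_k|^{-\beta_1}\le\kappa_p(S_k)\le C|S_k|^{-\beta_2},
\end{equation}
where $C,\beta_1,\beta_2>0$ depend only on $n$ and $p$. The constants are thus uniformly bounded if and only if $|S_\infty|>0$, and then both inequalities hold on $S_\infty$. For comparison, filling the pores one generation at a time gives only a bound exponential in $k$, and the John constants of $S_k$ degenerate for every sequence $(a_j)_j$. In mechanical terms, \eqref{eq:intro} says that the rigidity of these media is governed by their volume fraction, however many scales are present.

The upper bound comes from a general extension theorem. We call a compact set $E$ \emph{uniform in measure} if it satisfies corkscrew and Harnack chain conditions in which the cubes lie in $E$ up to a fraction $\delta$ of their volume. For $s>1$ and small $\delta$, we show that a Sobolev map $u$ can be modified outside $E$ to a map $v$ with
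\begin{equation}\label{eq:intro2}
d(\nabla v,SO(n))\le C\big[M\big(\chi_E\,d(\nabla u,SO(n))^s\big)\big]^{1/s}\quad\text{a.e.\ near }E,
\end{equation}
where $M$ is the maximal operator. Being pointwise, this bound transfers rigidity estimates from Lipschitz domains to $E$ in many norms at once.

The map $v$ is obtained by gluing rigid motions over a Whitney covering of the complement of $E$. This is the scheme of {\sc Jones}~\cite{Jones}, adapted to the linear strain in~\cite{DM} and to the distance from $SO(n)$ by {\sc Neukamm and Richter}~\cite{NR}, whose extension operator is the closest predecessor of ours. Proving Korn's inequality by extension goes back to {\sc Nitsche}~\cite{Nitsche}, and fitting the local pieces on subsets of positive measure is familiar from~\cite{Shv,HKT}. The new difficulty is that \eqref{eq:FJM} cannot be applied to $u$ on any cube, because every cube meets the pores. We apply it instead to the extension $v$. The strain of $v$ in a pore is then bounded by the strain of $u$ on $E$ plus the strain of $v$ in smaller pores, and the last contribution is absorbed when $\delta$ is small. Fillings of small density were used in a related way, for curves and Poincar\'e inequalities, in~\cite{EBG}.

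Our main results are the extension theorem (Theorem~\ref{thm:ext}) and the estimate \eqref{eq:intro} (Theorem~\ref{thm:sponge}). Corollary~\ref{cor:sponge} adds Liouville's theorem and an estimate with mixed variable growth on $S_\infty$. In Section~\ref{sec:flex} we show that these statements do not follow from the scalar theory. For each $p>1$ we construct an Ahlfors $2$-regular planar set which supports a $p$-Poincar\'e inequality, but can be bent with no strain at all (Theorem~\ref{thm:flex}).

We end with two comments on the scope of the results. Deformations of a compact set are understood as restrictions of Sobolev maps on $\R^n$. This includes all Lipschitz deformations, and the values outside the set do not enter the estimates. Moreover, we do not determine the best exponents in \eqref{eq:intro}.

\section{Notations and preliminary results}

\subsection{Notation}
We fix $n\ge2$. We write $|E|$ for the Lebesgue measure of a set, $\chi_E$ for its characteristic function, $d(\cdot,E)$ for the distance from it, and $\fint_E$ for the mean value. Balls $B(x,r)$ are open. Cubes are closed and have edges parallel to the axes, and $Q(\xi,\ell)$ is the cube with center $\xi$ and side $\ell$. Matrices carry the Euclidean norm, and $eu$ is the symmetric part of $\nabla u$. The letter $C$ denotes constants whose value may vary.

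Throughout, $\K$ stands for either $SO(n)$ or the space $\Skew$ of skew-symmetric matrices. In the second case $d(\nabla u,\K)=|eu|$. A \emph{$\K$-motion} is an affine map with gradient in $\K$. For a compact set $E$ with $|E|>0$ and $1<p<\infty$, we let $\kappa_p(E,\K)\in[1,\infty]$ be the least constant such that
\begin{equation}\label{eq:kappa}
\min_{R\in\K}\|\nabla u-R\|_{L^p(E)}\le\kappa_p(E,\K)\,\|d(\nabla u,\K)\|_{L^p(E)}\quad\text{for all }u\in W^{1,p}(\R^n;\R^n).
\end{equation}
Recall that two Sobolev maps which agree a.e.\ on $E$ have the same gradient a.e.\ on $E$.

\subsection{Rigidity on Lipschitz domains and maximal functions}
We rely on the following two results. The second is needed only for Corollary~\ref{cor:sponge}.

\begin{proposition}[{\cite{FJM}, \cite[Section 2.4]{CS}, \cite{CDM}}]\label{prop:FJM}
Let $\Omega$ be a bounded Lipschitz domain and $1<p<\infty$. For each $v\in W^{1,p}(\Omega;\R^n)$ there is $R\in\K$ with $\|\nabla v-R\|_{L^p(\Omega)}\le C(\Omega,p)\|d(\nabla v,\K)\|_{L^p(\Omega)}$.
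\end{proposition}

Together with Poincar\'e's inequality and scaling, this shows that for $q>1$, a cube $T$ of side $\ell$, and $v\in W^{1,q}(T;\R^n)$ there is a $\K$-motion $\rho$ with
\begin{equation}\label{eq:cube}
\frac1\ell\fint_T|v-\rho|\de x\le C(n,q)\Big(\fint_Td(\nabla v,\K)^q\de x\Big)^{1/q}.
\end{equation}

\begin{proposition}[{\cite[Theorem 4.3]{ACFS}}]\label{prop:ACFS}
Let $\Omega$ be a bounded Lipschitz domain, let $p(\cdot)$ be a bounded log-H\"older continuous exponent on $\Omega$ with $\inf p>1$, and let $\mu\ge1$. Suppose that $v\in W^{1,1}(\Omega;\R^n)$ satisfies $d(\nabla v,SO(n))\le f+g$ with $f\in L^{p(\cdot)}(\Omega)$ and $g\in L^{\mu p(\cdot)}(\Omega)$. Then $\nabla v=R+F+G$, where $R\in SO(n)$ and
\[
\|F\|_{L^{p(\cdot)}(\Omega)}\le C\|f\|_{L^{p(\cdot)}(\Omega)},\qquad\|G\|_{L^{\mu p(\cdot)}(\Omega)}\le C\|g\|_{L^{\mu p(\cdot)}(\Omega)},\qquad C=C(\Omega,p(\cdot),\mu).
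\]
\end{proposition}

Affine maps are controlled by their mean on any set of definite density. Namely, if $B$ is a ball of radius $r$, $F\subset B$ satisfies $|F|\ge c|B|$, and $A\colon\R^n\to\R^n$ is affine, then
\begin{equation}\label{eq:affine}
\sup_B|A|+r|\nabla A|\le C(n,c)\fint_F|A|\de x.
\end{equation}
Indeed, if $\sup_B|A|=1$, then $r|\nabla A|\le C(n)$ and $|B\cap\{|A|<t\}|\le C(n)t|B|$ for all $t>0$.

Let $M$ be the centered Hardy--Littlewood maximal operator, and set $M_sf:=(M|f|^s)^{1/s}$. The next lemma is the estimate behind the theorem of {\sc Coifman and Rochberg}~\cite{CR}.

\begin{lemma}\label{lem:max}
Let $1\le q<s<\infty$ and $f\in L^s_{\rm loc}(\R^n)$. For each ball $B=B(y,r)$ and each measurable set $F\subset B$,
\[
\Big(\frac1{|B|}\int_F(M_sf)^q\de x\Big)^{1/q}\le C(n,q,s)\Big(\frac{|F|}{|B|}\Big)^{\frac1q-\frac1s}M_sf(y).
\]
In particular, $M_q(M_sf)\le C(n,q,s)M_sf$.
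\end{lemma}

\begin{proof}
Write $f=f_1+f_2$ with $f_1=f\chi_{B(y,2r)}$. If $z\in B$ and $B(z,t)\not\subset B(y,2r)$, then $t\ge r$ and $B(z,t)\subset B(y,2t)$. Hence $M_sf_2\le2^{n/s}M_sf(y)$ on $B$. The weak type $(1,1)$ bound for $M$ and Kolmogorov's inequality give
\[
\int_F(M_sf_1)^q\de x\le C|F|^{1-q/s}\|f_1\|_{L^s(\R^n)}^q\le C|F|^{1-q/s}|B|^{q/s}(M_sf(y))^q.
\]
The assertion follows by adding the two contributions.
\end{proof}

\subsection{Sponges and their properties}\label{sec:sponges}
Fix an integer $2\le h\le n$ and numbers $a_j\in\{\frac13,\frac15,\frac17,\dots\}$, $j\ge1$. Put $\ell_0:=1$ and $\ell_j:=a_1\cdots a_j$. The only \emph{cell} of level $0$ is $[0,1]^n$. Each cell of level $j-1$ is divided into cubes of side $\ell_j$. We label them by their \emph{digit vectors} $z\in\Z^n$, where $\ell_jz$ is the position of the center relative to the center of the cell. The cells of level $j$ are the cubes for which fewer than $h$ entries of $z$ vanish. We denote their union by $S_j$, and set $S_\infty:=\bigcap_jS_j$.

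Let $H_j\subset[0,1]$ be the union of the open intervals of length $\ell_j$ concentric with the intervals $[i\ell_{j-1},(i+1)\ell_{j-1}]\subset[0,1]$, $i\in\Z$. We call these open intervals \emph{gaps} of generation $j$. Their endpoints are multiples of $\ell_j$ but not of $\ell_{j-1}$, so no point is an endpoint of two gaps. It follows that for $k\le\infty$
\begin{equation}\label{eq:gaps}
S_k=\big\{x\in[0,1]^n:\ \#\{i:x_i\in H_j\}<h\ \text{ for every }j\le k\big\}.
\end{equation}

The vertices of every cell belong to $S_\infty$. Since $h\ge2$, the cells of level $j$ inside a cell of level $j-1$ form a connected set. By induction and compactness, $S_k\cap T$ is connected for each cell $T$ of level at most $k$, also for $k=\infty$. This set is invariant under the symmetries of $T$ and, up to translation, depends only on $k$ and on the level of $T$.

The volume fraction $\pi_j$ removed at step $j$ satisfies $a_j^h\le\pi_j\le2^na_j^h$ and $1-\pi_j\ge(2/3)^n$. As $|S_k|=\prod_{j\le k}(1-\pi_j)$, we get
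\begin{equation}\label{eq:volume}
\sigma_k\le\log\frac1{|S_k|}\le C(n)\,\sigma_k,\qquad\text{where }\ \sigma_k:=\sum_{j=1}^ka_j^h.
\end{equation}

\section{Geometric rigidity on sets which are uniform in measure}\label{sec:ext}

In this section we prove the pointwise bound \eqref{eq:intro2}. Given a set $E$, we say that a cube $T$ is \emph{$\delta$-solid} if $|T\setminus E|\le\delta|T|$.

\begin{definition}\label{def:unif}
Let $L\ge1$, $\delta\ge0$, and $r_0>0$. A nonempty compact set $E\subset\R^n$ is \emph{$(L,\delta,r_0)$-uniform in measure} if there are points $\xi(x,r)\in\R^n$, for $x\in E$ and $0<r\le r_0$, with the following property. Whenever $x,x'\in E$, $|x-x'|\le r\le r_0$, and $\frac r2\le r'\le r$, the points $\xi(x,r)$ and $\xi(x',r')$ are joined by a curve $\gamma\subset B(x,Lr)$ such that $Q(\xi,r/L)$ is $\delta$-solid for every $\xi\in\gamma$.
\end{definition}

For $\delta=0$ these are the corkscrew and Harnack chain conditions, which hold for closures of bounded uniform domains. For $\delta>0$ the set need not have interior points.

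\begin{theorem}[Extension with pointwise control of the strain]\label{thm:ext}
Let $L\ge1$ and $1<s<\infty$. There are $\delta_0>0$ and $C>0$, depending only on $n$, $L$, and $s$, such that the following holds. Let $E$ be $(L,\delta_0,r_0)$-uniform in measure, and let $u\in W^{1,p}(\R^n;\R^n)$ with $s\le p<\infty$. Then there is $v\in W^{1,p}(\R^n;\R^n)$ with $v=u$ a.e.\ on $E$ and
\begin{equation}\label{eq:ext}
d(\nabla v,\K)\le C\,M_s\big(\chi_E\,d(\nabla u,\K)\big)\quad\text{a.e.\ in }V:=\{d(\cdot,E)<r_0/4\}.
\end{equation}
\end{theorem}

The argument has three parts.
\begin{itemize}
\item We define $v$ by gluing $\K$-motions, and prove a rough bound which involves $\nabla u$ on all of $\R^n$.
\item Using \eqref{eq:cube} for $v$, we bound its strain at a point outside $E$ by a mean of its strain over a solid cube.
\item We iterate this inequality with the help of Lemma~\ref{lem:max}. The rough bound disappears in the limit.
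\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Set $q:=(1+s)/2$. All constants depend only on $n$, $L$, and $s$. We require $\delta_0<(8n)^{-n}$. Then, in a $\delta_0$-solid cube of side $\ell$, each subcube of side $\ell/(8n)$ meets $E$. Consequently,
\begin{equation}\label{eq:inV}
\text{every $\delta_0$-solid cube of side at most $r_0$ is contained in $V$.}
\end{equation}

{\bf Step 1.} Take a Whitney covering of $\R^n\setminus E$ by balls $B_i=B(y_i,d_i/4)$, where $d_i:=d(y_i,E)$, with overlap bounded by $C(n)$. Let $\phi_i\in C_c^\infty(B_i)$ be a locally finite partition of unity with $0\le\phi_i\le1$ and $|\nabla\phi_i|\le C/d_i$. We keep only the indices for which $B_i$ meets $V$. For these $3d_i<r_0$, and $\sum_i\phi_i=1$ on $V\setminus E$. Choose $x_i\in E$ with $|x_i-y_i|=d_i$, and put
\[
P_i:=Q\big(\xi(x_i,3d_i),3d_i/L\big),\qquad B_i^*:=B\big(y_i,(1+3L+2n)d_i\big).
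\]
By Definition~\ref{def:unif} with $x'=x$ and $r'=r$, the cube $P_i$ is $\delta_0$-solid and lies in $B_i^*$. In particular $|P_i\cap E|\ge|B_i^*|/C$. Let $\rho_i$ minimize $\int_{P_i\cap E}|u-\rho|\de x$ among all $\K$-motions $\rho$, and define
\begin{equation}\label{eq:v}
v:=u+\sum_iz_i,\qquad z_i:=\phi_i(\rho_i-u).
\end{equation}

Let $c_i$ be the mean of $u$ on $B_i^*$. We compare $\rho_i$ with $x\mapsto c_i+x-y_i$ if $\K=SO(n)$, and with the constant $c_i$ otherwise. By minimality and Poincar\'e's inequality,
\[
\fint_{P_i\cap E}|\rho_i-c_i|\de x\le2\fint_{P_i\cap E}|u-c_i|\de x+Cd_i\le Cd_i\Big(1+\fint_{B_i^*}|\nabla u|\de x\Big).
\]
We also have the standard bound $|u-c_i|\le Cd_iM(\nabla u)$ a.e.\ in $B_i^*$. With \eqref{eq:affine} we obtain
\[
d_i^{-1}|z_i|+|\nabla z_i|\le C\big(1+M(\nabla u)\big)\chi_{B_i}\quad\text{a.e.}
\]
The balls $B_i$ have bounded overlap and lie in a bounded set, and $M(\nabla u)\in L^p(\R^n)$. By dominated convergence, the series in \eqref{eq:v} converges in $W^{1,p}(\R^n;\R^n)$. Thus $v$ belongs to this space, $v=u$ on $E$, and $v=\sum_i\phi_i\rho_i$ on $V\setminus E$. Set
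\[
g:=d(\nabla v,\K),\qquad\omega:=M_s\big(\chi_E\,d(\nabla u,\K)\big),\qquad\omega_0:=M_s(1+|\nabla u|).
\]
Then $\omega=M_s(\chi_Eg)$, both $\omega$ and $\omega_0$ are finite a.e., and
\begin{equation}\label{eq:rough}
g\le C_0\,\omega_0\quad\text{a.e.\ in }\R^n.
\end{equation}

{\bf Step 2.} We claim that for each $y\in V\setminus E$ there is a $\delta_0$-solid cube $T\subset V$, of some side $\ell$, such that
\begin{equation}\label{eq:rec}
T\subset B(y,C\ell)\qquad\text{and}\qquad g(y)\le C\Big(\fint_Tg^q\de x\Big)^{1/q}.
\end{equation}
Among the balls containing $y$, let $B_i$ be one with largest radius, and put $\ell:=3d_i/L$. For an affine map $A$ write $\|A\|_*:=d_i^{-1}\sup_{B_i^*}|A|+|\nabla A|$. Near $y$ we have $v-\rho_i=\sum_j\phi_j(\rho_j-\rho_i)$. Since $\nabla\rho_i\in\K$, and intersecting Whitney balls have comparable radii, there is an index $j$ with $y\in B_j$ and
\begin{equation}\label{eq:gij}
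g(y)\le|\nabla v(y)-\nabla\rho_i|\le C\|\rho_j-\rho_i\|_*.
\end{equation}
Here $|y_i-y_j|<d_i/2$, so that $d_i/2\le d_j\le d_i$ and $|x_i-x_j|\le3d_i$. Definition~\ref{def:unif}, with $r=3d_i$ and $r'=3d_j$, gives a curve in $B(x_i,3Ld_i)$ from the center of $P_i$ to the center of $P_j$.

Choose points $\xi_0,\dots,\xi_N$ on this curve, starting and ending at these two centers, with $|\xi_\nu-\xi_{\nu+1}|_\infty\le\ell/2$ and $N$ as small as possible. By minimality, the points with even index are more than $\ell/2$ apart, whence $N\le C$. The cubes $T_\nu:=Q(\xi_\nu,\ell)$ are $\delta_0$-solid, and they lie in $B_i^*\cap V$ by \eqref{eq:inV}. Moreover,
\[
T_0=P_i,\qquad T_N\supset P_j,\qquad|T_\nu\cap T_{\nu+1}|\ge2^{-n}\ell^n.
\]
Let $T$ be the cube $T_\nu$ on which the mean of $g^q$ is largest, and put $\Gamma:=(\fint_Tg^q\de x)^{1/q}$. Applying \eqref{eq:cube} to $v$, we find $\K$-motions $\hat\rho_\nu$ with $\fint_{T_\nu}|v-\hat\rho_\nu|\de x\le C\ell\,\Gamma$. By \eqref{eq:affine} with $F=T_\nu\cap T_{\nu+1}$, this gives $\|\hat\rho_{\nu+1}-\hat\rho_\nu\|_*\le C\Gamma$. Next, $v=u$ on $E$ and $|P_j\cap E|\ge2^{-n-1}\ell^n$, so the minimality of $\rho_j$ yields
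\[
\fint_{P_j\cap E}|\rho_j-\hat\rho_N|\de x\le2\fint_{P_j\cap E}|v-\hat\rho_N|\de x\le C\ell\,\Gamma.
\]
Hence $\|\rho_j-\hat\rho_N\|_*\le C\Gamma$ by \eqref{eq:affine}, and in the same way $\|\rho_i-\hat\rho_0\|_*\le C\Gamma$. Summing along the chain and using \eqref{eq:gij}, we get \eqref{eq:rec}.

{\bf Step 3.} Suppose that for some $\alpha,\beta\ge0$
\begin{equation}\label{eq:ab}
g\le\alpha\omega+\beta\omega_0\quad\text{a.e.\ in }V.
\end{equation}
We split the integral in \eqref{eq:rec} into its parts over $T\cap E$ and $T\setminus E$. The first is controlled by $\omega(y)$, by H\"older's inequality. For the second we use \eqref{eq:ab} and Lemma~\ref{lem:max} with $B=B(y,C\ell)$ and $F=T\setminus E$. We obtain
\begin{equation}\label{eq:improve}
g\le C_1\omega+C_1\delta_0^{\frac1q-\frac1s}(\alpha\omega+\beta\omega_0)
\end{equation}
a.e.\ in $V\setminus E$, with $C_1\ge1$ independent of $\delta_0$, $\alpha$, and $\beta$. Since $g\le\omega$ a.e.\ on $E$, the inequality \eqref{eq:improve} holds a.e.\ in $V$.

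Now fix $\delta_0$ so small that $C_1\delta_0^{1/q-1/s}\le\frac12$. Then \eqref{eq:ab} for the pair $(2C_1,\beta)$ implies \eqref{eq:ab} for the pair $(2C_1,\beta/2)$. By \eqref{eq:rough} we can start with $\beta=C_0$. Therefore $g\le2C_1\omega+2^{-m}C_0\omega_0$ a.e.\ in $V$ for all $m\in\N$, and \eqref{eq:ext} follows as $m\to\infty$.
\end{proof}

\begin{corollary}[Geometric rigidity and Korn's inequality]\label{cor:general}
In the setting of Theorem~\ref{thm:ext}, assume that $E$ is connected and $p>s$. Then $\kappa_p(E,\K)<\infty$.
\end{corollary}

\begin{proof}
Choose a bounded smooth domain $\Omega$ with $E\subset\Omega\subset V$, and apply Proposition~\ref{prop:FJM} to $v$ on $\Omega$. We conclude by \eqref{eq:ext} and the boundedness of $M_s$ on $L^p(\R^n)$.
\end{proof}

\section{Geometric rigidity on Sierpi\'nski and Menger sponges}\label{sec:main}

We now turn to the sets $S_k$ of Subsection~\ref{sec:sponges}.

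\begin{theorem}[Rigidity constants of sponges]\label{thm:sponge}
Let $1<p<\infty$. There are $C,\beta_1,\beta_2>0$, depending only on $n$ and $p$, such that for all $2\le h\le n$, all sequences $(a_j)_j$, all integers $k\ge1$, and $\K\in\{SO(n),\Skew\}$,
\begin{equation}\label{eq:main}
C^{-1}|S_k|^{-\beta_1}\le\kappa_p(S_k,\K)\le C|S_k|^{-\beta_2}.
\end{equation}
In particular,
\[
\sup_{k<\infty}\kappa_p(S_k,\K)<\infty\quad\Longleftrightarrow\quad|S_\infty|>0\quad\Longleftrightarrow\quad\sum_{j=1}^\infty a_j^h<\infty.
\]
If these conditions are satisfied, the upper bound in \eqref{eq:main} also holds for $k=\infty$.
\end{theorem}

For the upper bound we group the generations into blocks of small total porosity, and fill one block at a time. This requires the following geometric fact, which is proved in the Appendix. Note that the first generation of the block does not contribute to $\delta$.

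\begin{proposition}\label{prop:geom}
Let $0\le l<k\le\infty$, with $\sigma_k<\infty$. Then $S_k$ is $(L,\delta,r_0)$-uniform in measure for
\[
L=120n,\qquad\delta=122^n\sum_{j=l+2}^ka_j^h,\qquad r_0=4n\ell_l.
\]
\end{proposition}

\begin{proposition}\label{prop:fill}
Let $1<s\le p<\infty$, and let $1\le k\le\infty$ with $|S_k|>0$. For each $u\in W^{1,p}(\R^n;\R^n)$ there is $v\in W^{1,p}(\R^n;\R^n)$ with $v=u$ a.e.\ on $S_k$ and
\begin{equation}\label{eq:fill}
d(\nabla v,\K)\le C|S_k|^{-\beta}M_s\big(\chi_{S_k}d(\nabla u,\K)\big)\quad\text{a.e.\ in }[0,1]^n,
\end{equation}
where $C,\beta>0$ depend only on $n$ and $s$.
\end{proposition}

\begin{proof}
Put $\bar s:=(1+s)/2$. Let $\delta_0$ be given by Theorem~\ref{thm:ext} for $L=120n$ and the exponent $\bar s$, and let $\eta:=122^{-n}\delta_0$. Set $l_0:=0$. As long as $l_\nu<k$, let $l_{\nu+1}$ be the largest $l\le k$, possibly infinite, with $\sum_{j=l_\nu+2}^la_j^h\le\eta$. Then $l_{\nu+1}>l_\nu$. If $l_{\nu+1}<k$, the sum of $a_j^h$ over $l_\nu+2\le j\le l_{\nu+1}+1$ exceeds $\eta$. These ranges are disjoint, so $l_N=k$ for some $N\le1+\sigma_k/\eta$.

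Let $\omega:=M_s(\chi_{S_k}d(\nabla u,\K))$ and $v_N:=u$. For $\nu=N,\dots,1$, let $v_{\nu-1}$ be obtained from $v_\nu$ by Theorem~\ref{thm:ext}, with $E=S_{l_\nu}$ and $r_0=4n\ell_{l_{\nu-1}}$. This is allowed by Proposition~\ref{prop:geom}. The neighborhood $V$ contains $S_{l_{\nu-1}}$, because the vertices of all cells belong to $E$. Thus
\[
d(\nabla v_{\nu-1},\K)\le C\,M_{\bar s}\big(\chi_{S_{l_\nu}}d(\nabla v_\nu,\K)\big)\quad\text{a.e.\ in }S_{l_{\nu-1}}.
\]
We have $d(\nabla v_N,\K)\le\omega$ a.e.\ in $S_k$, and $M_{\bar s}\omega\le C\omega$ by Lemma~\ref{lem:max}. By induction, $d(\nabla v_\nu,\K)\le C_2^{N-\nu}\omega$ a.e.\ in $S_{l_\nu}$, for some $C_2=C_2(n,s)\ge2$. All maps $v_\nu$ agree with $u$ on $S_k$. We take $v:=v_0$ and $\beta:=\eta^{-1}\log C_2$. By \eqref{eq:volume}, $C_2^N\le C_2e^{\beta\sigma_k}\le C_2|S_k|^{-\beta}$.
\end{proof}

For the lower bound we need a scalar function with definite oscillation and small energy. Each generation of pores creates free faces, near which the energy can be lowered.

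\begin{proposition}\label{prop:test}
Let $1<p<\infty$. There are $C,\gamma>0$, depending only on $n$ and $p$, such that for each integer $k\ge1$ some Lipschitz function $\varphi\colon[0,1]^n\to\R$ satisfies
\[
\inf_{c\in\R}\fint_{S_k}|\varphi-c|\de x\ge\frac19,\qquad\fint_{S_k}|\nabla\varphi|^p\de x\le Ce^{-\gamma\sigma_k}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} A cube centered at the origin is cut into $2^nn!$ simplices by the $n^2$ hyperplanes $\{x_i=0\}$ and $\{x_i=\pm x_{i'}\}$, $i\neq i'$. We subdivide in this way each cube of the grid of mesh $\ell_j$ in $[0,1]^n$. Let $X_j$ be the space of continuous functions which are affine on the resulting simplices.

One of the hyperplanes of a cube of side $\ell_{j-1}$ meets the interior of a subcube of side $\ell_j$ only if the digit vector of the latter satisfies the same relation, $z_i=0$ or $z_i=\pm z_{i'}$. In that case it is also one of the hyperplanes of the subcube. Hence $X_{j-1}\subset X_j$. The symmetries of a cell act transitively on its simplices, so at step $j$ each simplex in a cell of level $j-1$ loses the same fraction $\pi_j$ of its volume. Therefore
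\begin{equation}\label{eq:same}
\int_{S_j}|\nabla\varphi|^p\de x=(1-\pi_j)\int_{S_{j-1}}|\nabla\varphi|^p\de x\quad\text{for }\varphi\in X_{j-1}.
\end{equation}

Digit vectors with no vanishing entry are never removed. They make up at least a fraction $(2/3)^n$ of all digit vectors, and at least half of them violate any given one of the above relations. Fix $m=m(n)$ with $n^2(1-\frac12(2/3)^n)^m\le\frac12$. Then at least half of the cells of level $l+m$ inside a cell $T$ of level $l$ are contained in a single simplex of $T$. By symmetry they are equally distributed among the simplices. It follows that
\begin{equation}\label{eq:half}
\sum_{T'}\int_{T'}|\nabla\varphi|^p\de x\ge\frac12\int_{S_{l+m}}|\nabla\varphi|^p\de x\quad\text{for }\varphi\in X_l,
\end{equation}
where the sum runs over the cells $T'$ of level $l+m$ on which $\varphi$ is affine.

{\bf Step 2.} Let $\varphi\in X_{j-1}$ have constant gradient $\zeta\neq0$ on a cell $T'$ of level $j-1$. After permuting the coordinates we may assume $|\zeta_1|\ge|\zeta|/\sqrt n$. Consider the cells $T\subset T'$ of level $j$ whose digits satisfy
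\[
z_1=1,\qquad z_2=\dots=z_h=0,\qquad z_i\neq0\ \text{ for }i>h.
\]
They occupy at least a fraction $(2/3)^na_j^h$ of $T'$. For each of them, the neighboring cube $T-\ell_je_1$ is removed. Let $y$ be the center of the common face, and put
\[
\psi_T(x):=\Big(\ell_j-2|x_1-y_1|-2\max_{i\ge2}|x_i-y_i|\Big)^+.
\]
Then $\psi_T\in X_j$, it vanishes outside these two cubes, $0\le\psi_T\le\ell_j$, and $|\nabla\psi_T|\le3$. The divergence theorem gives $\fint_T\nabla\psi_T\de x=-e_1/n$. For $0<t\le\frac19$, Taylor's formula yields
\[
\fint_T\big|\zeta+t\sgn(\zeta_1)|\zeta|\nabla\psi_T\big|^p\de x\le\big(1-pn^{-3/2}t+C(p)t^2\big)|\zeta|^p.
\]
Fix $t=t(n,p)\le\frac19$ such that the last bracket is smaller than $1$. Adding $t\sgn(\zeta_1)|\zeta|\sum_T\psi_T$ to $\varphi$ then lowers $\int_{S_j\cap T'}|\nabla\varphi|^p\de x$ by at least $2c_0a_j^h\int_{T'}|\nabla\varphi|^p\de x$, where $c_0=c_0(n,p)\in(0,1)$. The function is not changed outside $T'$.

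{\bf Step 3.} Choose a residue class modulo $m+1$ such that its elements in $\{m+1,\dots,k\}$ form a set $J$ with $\sum_{j\in J}a_j^h\ge(\sigma_k-m)/(m+1)$. Let $\varphi_0(x):=x_1$. For $j\notin J$ set $\varphi_j:=\varphi_{j-1}$. For $j\in J$ let $\varphi_j\in X_j$ be obtained by applying Step~2 in every cell of level $j-1$ on which $\varphi_{j-1}$ is affine and not constant. In this case $\varphi_{j-1}\in X_{j-1-m}$, so \eqref{eq:same} and \eqref{eq:half} give
\[
\int_{S_j}|\nabla\varphi_j|^p\de x\le(1-\pi_j-c_0a_j^h)\int_{S_{j-1}}|\nabla\varphi_{j-1}|^p\de x.
\]
Since $1-\pi_j-c_0a_j^h\le(1-\pi_j)(1-c_0a_j^h)$, and by \eqref{eq:same} for $j\notin J$, the function $\varphi:=\varphi_k$ satisfies
\[
\fint_{S_k}|\nabla\varphi|^p\de x\le\prod_{j\in J}(1-c_0a_j^h)\le Ce^{-\gamma\sigma_k}.
\]

Finally, $|\nabla\varphi_j|\le2^j$ on $S_j$ by induction, so $|\varphi-x_1|\le t\sum_{j\ge1}2^{j-1}3^{-j}\le\frac19$ on $S_k$. By symmetry and convexity, $\fint_{S_k}|x_1-c|\de x$ is least for $c=\frac12$, and it is at least the average of $a_1|z_1|$ over the cells of level $1$. Among these cells the nonzero values of $z_1$ are equally frequent, and the value $0$ is not more frequent. The average is therefore at least $(1-a_1^2)/4\ge\frac29$, which gives the bound on the oscillation.
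\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sponge}]
Let $v$ be given by Proposition~\ref{prop:fill} with $s=(1+p)/2$. By Proposition~\ref{prop:FJM} on the unit cube and the boundedness of $M_s$ on $L^p(\R^n)$, there is $R\in\K$ with
\[
\|\nabla u-R\|_{L^p(S_k)}\le\|\nabla v-R\|_{L^p(S_0)}\le C\|d(\nabla v,\K)\|_{L^p(S_0)}\le C|S_k|^{-\beta}\|d(\nabla u,\K)\|_{L^p(S_k)}.
\]
This is the upper bound, including the case $k=\infty$ when $|S_\infty|>0$.

Now let $k<\infty$ and $\kappa:=\kappa_p(S_k,\K)$. For either choice of $\K$, every Lipschitz map $u$ on $[0,1]^n$ satisfies
\begin{equation}\label{eq:lin}
\min_{A\in\Skew}\|\nabla u-A\|_{L^p(S_k)}\le\kappa\,\|eu\|_{L^p(S_k)}.
\end{equation}
Indeed, for $\K=SO(n)$ we apply \eqref{eq:kappa} to a compactly supported Lipschitz extension of $x+\tau u$, and use $d(I+\tau\nabla u,SO(n))=\tau|eu|+O(\tau^2)$. The corresponding rotations satisfy $|R_\tau-I|=O(\tau)$. Along a sequence $\tau\to0^+$, the matrices $(R_\tau-I)/\tau$ thus converge to a skew-symmetric matrix, and \eqref{eq:lin} follows.

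We test \eqref{eq:lin} with the usual field by which one deduces Poincar\'e's inequality from Korn's. Let $\varphi$ be as in Proposition~\ref{prop:test}, let $W:=e_1\otimes e_2-e_2\otimes e_1$, and set $u(x):=\varphi(x)Wx$. Then $\nabla u=\varphi W+Wx\otimes\nabla\varphi$ and $|Wx|\le\sqrt2$. Hence, for $A\in\Skew$,
\[
|eu|\le\sqrt2\,|\nabla\varphi|,\qquad|\nabla u-A|\ge\sqrt2\,|\varphi-A_{12}|-\sqrt2\,|\nabla\varphi|.
\]
We deduce that $\frac19\le(\kappa+1)(Ce^{-\gamma\sigma_k})^{1/p}$. As $\kappa\ge1$, the lower bound follows from \eqref{eq:volume}. The equivalences are a consequence of \eqref{eq:main} and \eqref{eq:volume}.
\end{proof}

The pointwise form of \eqref{eq:fill} has the following further consequences.

\begin{corollary}[Liouville's theorem and mixed variable growth]\label{cor:sponge}
Assume that $S:=S_\infty$ has positive volume.
\begin{itemize}
\item[(i)] If $u\in W^{1,p}(\R^n;\R^n)$ for some $1<p<\infty$ and $\nabla u\in\K$ a.e.\ on $S$, then $u$ agrees a.e.\ on $S$ with a single $\K$-motion.
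\item[(ii)] Let $p(\cdot)$ be log-H\"older continuous on $[0,1]^n$ with $p^-:=\min p>1$, and let $\mu\ge1$. Suppose that $u\in W^{1,p^-}(\R^n;\R^n)$ satisfies $d(\nabla u,SO(n))\le f+g$ a.e.\ on $S$, with $f\in L^{p(\cdot)}(S)$ and $g\in L^{\mu p(\cdot)}(S)$. Then $\nabla u=R+F+G$ a.e.\ on $S$, where $R\in SO(n)$ and
\[
\|F\|_{L^{p(\cdot)}(S)}\le C\|f\|_{L^{p(\cdot)}(S)},\qquad\|G\|_{L^{\mu p(\cdot)}(S)}\le C\|g\|_{L^{\mu p(\cdot)}(S)},
\]
with $C$ depending only on $n$, $p(\cdot)$, $\mu$, and $|S|$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), the map $v$ of Proposition~\ref{prop:fill} satisfies $\nabla v\in\K$ a.e.\ in the unit cube, so it is a $\K$-motion there by Proposition~\ref{prop:FJM}. In (ii), take $s=(1+p^-)/2$. Then \eqref{eq:fill} gives $d(\nabla v,SO(n))\le CM_s(\chi_Sf)+CM_s(\chi_Sg)$ in the unit cube. The maximal operator is bounded on the Lebesgue spaces of the cube with exponents $p(\cdot)/s$ and $\mu p(\cdot)/s$, since these are log-H\"older continuous with infimum larger than $1$, see~\cite[Proposition~4.1.7 and Theorem~4.3.8]{DHHR}. It remains to apply Proposition~\ref{prop:ACFS} to $v$ and to restrict to $S$.
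\end{proof}

\section{Failure of rigidity on sets supporting a Poincar\'e inequality}\label{sec:flex}

Comparing Theorem~\ref{thm:sponge} with~\cite{MTW,EBG}, one may ask whether Ahlfors regularity and a $p$-Poincar\'e inequality already imply rigidity. For $p>2$, two squares sharing a corner are a counterexample. A single hinge does not carry a Poincar\'e inequality for $p\le2$, but we show that a Cantor set of hinges can. The example is reminiscent of {\sc Whitney}'s function which is not constant on a connected set of critical points~\cite{Whitney}.

\begin{theorem}[A flexible set with a Poincar\'e inequality]\label{thm:flex}
For each $1<p<\infty$ there are a compact set $E\subset\R^2$ and $C\ge1$ with the following properties.
\begin{itemize}
\item[(i)] For all $x\in E$, $0<r\le2$, and all Lipschitz functions $\varphi\colon\R^2\to\R$, we have $|E\cap B(x,r)|\ge r^2/C$ and
\begin{equation}\label{eq:PI}
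\inf_{c\in\R}\fint_{E\cap B(x,r)}|\varphi-c|\de y\le Cr\Big(\fint_{E\cap B(x,Cr)}|\nabla\varphi|^p\de y\Big)^{1/p}.
\end{equation}
\item[(ii)] There are Lipschitz maps $u\colon\R^2\to\R^2$, with $\Lip(u-{\rm id})$ arbitrarily small, such that $\nabla u\in SO(2)$ a.e.\ on $E$ and $\nabla u$ is not a.e.\ constant on $E$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1.} We construct the set. Choose $m\in\N$ so large that $\varepsilon:=1/(8m)$ satisfies
\begin{equation}\label{eq:eps}
\varepsilon<\frac1{100},\qquad8\Big(\frac{27\varepsilon}8\Big)^{1-1/p}<1.
\end{equation}
Constants may now depend on $m$ and $p$. Let $\zeta\colon[0,1]\to\R$ be the continuous function which vanishes outside $(\frac14,\frac34)$, equals $\frac18$ on $[\frac38,\frac58]$, and is affine on the two remaining intervals. Let $E_1\subset Q_0:=[0,1]^2$ be the union of the two \emph{blocks} $[0,\frac18]\times[0,1]$ and $[\frac78,1]\times[0,1]$ and of the $m$ \emph{fibers}
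\[
\big\{x:\ \tfrac18\le x_1\le\tfrac78,\ \ 2j\varepsilon\le x_2-\zeta(x_1)\le(2j+1)\varepsilon\big\},\qquad j=1,\dots,m.
\]
In each fiber we mark three groups of nine squares of side $\varepsilon$. Their centers have abscissae $t+i/100$, where $t\in\{\frac3{16},\frac12,\frac{13}{16}\}$ and $i\in\{-4,\dots,4\}$. The marked squares are disjoint, lie in horizontal parts of the fiber, and have distance at least $2\varepsilon$ from $\partial Q_0$. Let $P$ be the closure of the rest of $E_1$. Its components are closures of polygonal Lipschitz domains.

For a square $T$, let $\psi_T$ be the map $x\mapsto\lambda x+b$, $\lambda>0$, which sends $Q_0$ onto $T$. The square $Q_0$ has level $0$. The \emph{children} of a square $T$ of level $N$ are the images under $\psi_T$ of the marked squares, and they have level $N+1$. There are $(27m)^N$ squares of level $N$, with side $\varepsilon^N$ and total area $(27\varepsilon/8)^N$. Let $E_{N+1}$ be obtained from $E_N$ by replacing each square $T$ of level $N$ with $\psi_T(E_1)$, and set $E:=\bigcap_NE_N$. Then $E\cap T=\psi_T(E)$ for each square $T$ of the construction, and $E$ is the union of the sets $\psi_T(P)$ up to a null set.

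Let $x\in E$ and $0<r\le2$, and let $N\ge0$ be minimal with $2\varepsilon^N\le r$. If $x$ lies in a square of level $N$, that square is contained in $B(x,r)$. Otherwise $x\in\psi_T(P)$ for a square $T$ of side larger than $r/2$. In both cases $|E\cap B(x,r)|\ge r^2/C$.

{\bf Step 2.} We prove a Poincar\'e inequality on each square. Let $c(T)$ be the mean of $\varphi$ on the left side of $T$, and let $D(T)$ be the absolute difference between the means on the left and right sides. We follow one fiber across $Q_0$, use the trace and Poincar\'e inequalities on the components of $P$ along the way, and then average over the $m$ fibers. After scaling, this gives for $T$ of level $N$
\[
D(T)\le C\varepsilon^{-N}\int_{\psi_T(P)}|\nabla\varphi|\de x+\frac1m\sum_{T'\text{ child of }T}D(T').
\]
When this inequality is iterated $N$ times from $Q_0$, the remainder is at most $(27\varepsilon)^N\Lip(\varphi)$, which tends to zero. Since $m\varepsilon=\frac18$, H\"older's inequality and \eqref{eq:eps} yield
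\[
D(Q_0)\le C\sum_{N\ge0}8^N\Big(\frac{27\varepsilon}8\Big)^{N(1-1/p)}\|\nabla\varphi\|_{L^p(E)}\le C\|\nabla\varphi\|_{L^p(E)}.
\]
By scaling, the same bound holds for $D(T')$ if $T'$ has level $1$. Following the fibers again, we see that it also holds for $|c(T')-c(Q_0)|$ and for $\int_P|\varphi-c(Q_0)|\de x$. Hence $\Theta(T):=\int_{E\cap T}|\varphi-c(T)|\de x$ satisfies, for $T$ of level $N$,
\[
\Theta(T)\le C\varepsilon^N|T|^{1-1/p}\|\nabla\varphi\|_{L^p(E\cap T)}+\sum_{T'\text{ child of }T}\Theta(T').
\]
We iterate this and use H\"older's inequality on each level. The remainder again tends to zero because $\varphi$ is Lipschitz, and we conclude that
\begin{equation}\label{eq:PIsquare}
\Theta(T)\le C\varepsilon^N|T|^{1-1/p}\|\nabla\varphi\|_{L^p(E\cap T)}.
\end{equation}

{\bf Step 3.} We pass to balls. The set $E_2$ is the closure of a Lipschitz domain. It therefore satisfies \eqref{eq:PI}, say with $B(x,\lambda r)$ on the right-hand side, $\lambda\ge1$. Let $x\in E$ and $B':=B(x,\lambda r)$. If $\lambda r>\varepsilon$, then \eqref{eq:PI} follows from \eqref{eq:PIsquare} for $Q_0$ and the measure bound of Step~1. Otherwise choose $N\ge0$ with $\varepsilon^{N+2}<\lambda r\le\varepsilon^{N+1}$. Whenever $B'$ meets a square of level $K\in\{1,\dots,N+1\}$, it is contained in the parent of that square, since the square has distance at least $2\varepsilon^K$ from the boundary of its parent.

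If $B'$ meets a square of level $N+1$, we apply \eqref{eq:PIsquare} to its parent, whose side is comparable to $r$. If not, take a square of largest level meeting $B'$. Let $T$ be its parent, or $T=Q_0$ if that level is $0$. Then $E\cap B'=\psi_T(E_2)\cap B'$, and \eqref{eq:PI} follows from the inequality for $E_2$ by scaling. This proves (i).

{\bf Step 4.} We bend the fibers. Identify $\R^2$ with $\mathbb C$, and let $\rho_{c,\theta}(z):=c+e^{\mathrm i\theta}(z-c)$. Fix a fiber, and let $c_1,\dots,c_{27}$ be the centers of its marked squares from left to right. The centroids of the three groups are
\[
b_1=(\tfrac3{16},y),\qquad b_2=(\tfrac12,y+\tfrac18),\qquad b_3=(\tfrac{13}{16},y)
\]
for some $y\in(0,\frac12)$. Given $\alpha\in\R^3$, let $\theta_i:=\alpha_\nu/9$ if $c_i$ belongs to the $\nu$-th group, and put
\[
\varrho_0:={\rm id},\qquad\varrho_i:=\rho_{c_1,\theta_1}\circ\dots\circ\rho_{c_i,\theta_i}.
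\]
The map $\alpha\mapsto\varrho_{27}$ takes values in the three-dimensional group of rigid motions. Its differential at $0$ sends $\alpha$ to the field $z\mapsto\mathrm i\sum_\nu\alpha_\nu(z-b_\nu)$, and is invertible because $b_1,b_2,b_3$ are not collinear. Let $z_0$ be the center of $Q_0$. By the inverse function theorem, for small $\theta$ we can choose $\alpha$ such that
\[
\varrho_{27}=\rho_{z_0,\theta},\qquad\alpha_\nu=\lambda_\nu\theta+o(\theta),
\]
where $\lambda_2=4-8y$ and $\lambda_1=\lambda_3=(1-\lambda_2)/2$ are the barycentric coordinates of $z_0$ with respect to $b_1,b_2,b_3$. Since $|\lambda_\nu|\le4$, there is $\theta_*>0$ such that, in all fibers,
\begin{equation}\label{eq:angles}
|\theta_i|\le|\theta|/2\quad\text{whenever }|\theta|\le\theta_*.
\end{equation}

Let $\eta$ be a Lipschitz function with $\eta=0$ on $[0,\frac18]$ and $\eta=1$ on $[\frac78,1]$, and set $\Psi_\theta(x):=\rho_{z_0,\eta(x_1)\theta}(x)$ for $x\in Q_0$. For $|\theta|\le\theta_*$ we define $\Phi_\theta$ on $E_1\cup\partial Q_0$ as follows:
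\begin{itemize}
\item on the blocks and on $\partial Q_0$, it equals $\Psi_\theta$;
\item on the $i$-th marked square $T$ of a fiber, it equals $\varrho_{i-1}\circ\psi_T\circ\Psi_{\theta_i}\circ\psi_T^{-1}$;
\item on the remaining $28$ pieces of the fiber, it equals $\varrho_0,\dots,\varrho_{27}$, from left to right.
\end{itemize}
These definitions agree on common edges. On each piece $\Phi_\theta-{\rm id}$ is $C|\theta|$-Lipschitz, and the polygonal set $E_1\cup\partial Q_0$ is quasiconvex. We can thus extend $\Phi_\theta$ to $Q_0$ with $\Lip(\Phi_\theta-{\rm id})\le C|\theta|$.

{\bf Step 5.} Fix $0<\theta\le\theta_*$ and set $u_0:=\Psi_\theta$. Suppose that on each square $T$ of level $N$ we have
\[
u_N=\varrho_T\circ\psi_T\circ\Psi_{\theta_T}\circ\psi_T^{-1},
\]
with a rigid motion $\varrho_T$ and $|\theta_T|\le2^{-N}\theta$. Define $u_{N+1}$ by replacing $\Psi_{\theta_T}$ with $\Phi_{\theta_T}$ in each such square, and leave $u_N$ unchanged elsewhere. By \eqref{eq:angles}, $u_{N+1}$ has the required form on the squares of level $N+1$. The difference $u_{N+1}-u_N$ vanishes outside the interiors of the squares of level $N$, and its Lipschitz constant is at most $C2^{-N}\theta$. Hence $u_N$ converges to a map $u$ with $\Lip(u-{\rm id})\le C\theta$, which we extend to $\R^2$ with the same kind of bound. On each component of each set $\psi_T(P)$, the map $u$ is a rigid motion. So $\nabla u\in SO(2)$ a.e.\ on $E$. Finally, $u$ is the identity on the left block and $\rho_{z_0,\theta}$ on the right block. This proves (ii).
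\end{proof}

\section{Appendix}

It remains to verify that sponges are uniform in measure. We first show that small cubes can be moved around inside a prefractal. Here points count as cubes of side $0$.

\begin{lemma}\label{lem:slide}
Let $K\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $0<2r<\ell_{K-1}/3$, then each $x\in S_K$ belongs to a cube of side $r$ contained in $S_K$.
\item[(ii)] Let $W\subset[0,1]^n$ be a cube of side $b<\ell_{K-1}/3$, and let $0\le r\le b$. Any two cubes of side $r$ in $W\cap S_K$ can be moved onto each other by a continuous family of translations, without leaving $W\cap S_K$.
\end{itemize}
\end{lemma}

\begin{proof}
The endpoints of gaps of generations $j<K$ are distinct multiples of $\ell_{K-1}$, different from $0$ and $1$. The gaps of generation $K$ have distance at least $\ell_{K-1}/3$ from all multiples of $\ell_{K-1}$. Hence a closed interval $W_i\subset[0,1]$ of length less than $\ell_{K-1}/3$ meets the boundary of at most one gap of generation at most $K$, and of none if it contains $0$ or $1$. Let $\Gamma_i$ be the intersection of $W_i$ with this gap, or $\Gamma_i=\emptyset$ if there is none. For all other generations $j\le K$, the interval $W_i$ is either contained in $H_j$ or disjoint from it. We call a closed subinterval of $W_i$ of length $r$ \emph{free} if it misses $\Gamma_i$. By \eqref{eq:gaps}, a cube $I_1\times\dots\times I_n\subset[0,1]^n$ lies in $S_K$ if and only if
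\begin{equation}\label{eq:crit}
\#\{i:I_i\cap H_j\neq\emptyset\}<h\quad\text{for every }j\le K.
\end{equation}

(i) Let $W_i\subset[0,1]$ have length $2r$ and contain $[x_i-r,x_i+r]\cap[0,1]$. If $x_i\in\Gamma_i$ or $\Gamma_i=\emptyset$, let $I_i\subset W_i$ be any interval of length $r$ containing $x_i$. Otherwise $W_i=[x_i-r,x_i+r]$, one of its two halves is free, and we take this half as $I_i$. In all cases $I_i$ meets $H_j$, $j\le K$, only if $x_i\in H_j$. So \eqref{eq:crit} holds.

(ii) Write $W=W_1\times\dots\times W_n$. An edge $I_i$ which is not free can be moved anywhere in $W_i$ without violating \eqref{eq:crit}. We may thus assume that, in both cubes, the $i$-th edge is free whenever $W_i$ contains a free interval. We now translate the edges of the first cube onto those of the second, one at a time.

The $i$-th edge can meet an additional set $H_j$ on its way only if its initial and final positions are free and lie on opposite sides of $\Gamma_i$. Then $\Gamma_i$ is a whole gap, necessarily of generation $K$, and $b\ge\ell_K+2r$. In this case each $W_{i'}$ which meets $H_K$ satisfies $W_{i'}\cap H_K=\Gamma_{i'}$ and contains a free interval. Therefore all the other edges miss $H_K$. Only one edge meets $H_K$ during the motion, and \eqref{eq:crit} is preserved because $h\ge2$.
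\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Let $E:=S_k$. For $0<r\le\frac1{15}$, let $K(r)$ be the largest integer $K\le k$ with $\ell_{K-1}\ge15r$. Then either $K(r)=k$ or $\ell_{K(r)}<15r$.

{\bf Step 1.} We claim that any $x,x'\in E$ with $|x-x'|\le r$ belong to a connected subset of $E\cap B(x,19nr)$. If $r>\frac1{15}$, we take $E$ itself. Otherwise, Lemma~\ref{lem:slide}(ii), applied to points, joins $x$ and $x'$ by a path in $S_{K(r)}$ inside a cube of side $4r$. If $K(r)=k$, the claim is proved. If not, take the union of the sets $E\cap T$ over the cells $T$ of level $K(r)$ which meet the path. Each $E\cap T$ is connected, and two intersecting cells share a vertex, which belongs to $E$. The union is therefore connected, and it lies in $B(x,19nr)$ because $\ell_{K(r)}<15r$.

{\bf Step 2.} Let $0<r\le\ell_l/15$, so that $K:=K(r)\ge l+1$. For $x\in E$, let $\xi_0(x,r)$ be the center of a cube of side $r$ which contains $x$ and lies in $S_K$. Such a cube exists by Lemma~\ref{lem:slide}(i).

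Let $x,x'\in E$ with $|x-x'|\le r$, and let $\frac r2\le r'\le r$. Since $K(r')\ge K$, the cubes of side $r/2$ centered at $\xi_0(x,r)$ and $\xi_0(x',r')$ both lie in $S_K$. They are also contained, together with $x$, in a cube $W\subset[0,1]^n$ of side $4r<\ell_{K-1}/3$. By Lemma~\ref{lem:slide}(ii), their centers are joined by a curve $\gamma\subset B(x,4nr)$ such that $T:=Q(\xi,r/2)\subset S_K$ for every $\xi\in\gamma$.

Each such cube is $\delta$-solid. This is clear if $K=k$. Otherwise $\ell_{j-1}<15r$ for all $j>K$, so each edge $I$ of $T$ satisfies
\[
|I\cap H_j|\le a_j\big(|I|+2\ell_{j-1}\big)\le61a_j|I|.
\]
By \eqref{eq:gaps} and $K+1\ge l+2$, we obtain
\[
|T\setminus E|\le\binom nh61^h\sum_{j=K+1}^ka_j^h\,|T|\le\delta|T|.
\]

{\bf Step 3.} Put $\Lambda:=60n$, so that $r_0=\Lambda\ell_l/15$ and $L=2\Lambda$. For $0<r\le r_0$ define $\xi(x,r):=\xi_0(x,r/\Lambda)$. Let $x,x'\in E$ with $|x-x'|\le r$, and let $\frac r2\le r'\le r$. By Step~1 there are points $x=x^0,x^1,\dots,x^N=x'$ in $E\cap B(x,19nr)$ with $|x^{\nu+1}-x^\nu|\le r/\Lambda$. We use Step~2 to join successively
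\[
\xi_0(x^0,r/\Lambda),\ \dots,\ \xi_0(x^N,r/\Lambda),\ \xi_0(x',r'/\Lambda).
\]
The resulting curve runs from $\xi(x,r)$ to $\xi(x',r')$ and lies in $B(x,Lr)$. The cubes of side $r/(2\Lambda)=r/L$ centered on it are $\delta$-solid, as required in Definition~\ref{def:unif}.
\end{proof}

\end{document}
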